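\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\NCG}{\mathrm{NCG}}
\newcommand{\Nei}{\mathrm{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hrho}{\hat\rho}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sz}{sz}
\DeclareMathOperator{\cost}{cost}

\title{Optimal separators for hyperbolic intersection graphs at every radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal size and weight of clique-based separators for
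intersection graphs of $n$ balls in hyperbolic space $\Hyp^d$. The radii are
arbitrary, subject only to a lower bound $\rho$ that may depend on $n$. For
$n^{-1/d}\le\rho\le1$ the optimal number of cliques is
$\Theta(\rho^{-1}\log(2+n\rho^2))$ if $d=2$ and
$\Theta((n^{d-2}/\rho)^{1/(d-1)})$ if $d\ge3$, and it no longer changes when
$\rho$ leaves this range. The same bounds hold for the bags of a tree
decomposition over a single clique partition. In particular, the separator and
treewidth bounds of Kisfaludi-Bak for balls of one constant radius hold for all
balls of radius $\Omega(1)$. They even hold for unit neighborhoods of arbitrary
convex sets.

The lower bounds are attained by equal balls, for every radius. For each
$\rho\ge1$ we construct intersection graphs of radius-$\rho$ disks in $\Hyp^2$
with constant clique number and treewidth $\Omega(\log n)$. For
$\rho=\Theta(\log n)$ this improves the $\Omega(\log\log n)$ bound of Bl\"asius,
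Dohse, Haun and Merker to the optimum, and it shows that separators do not
shrink as the radius grows.
\end{abstract}

\section{Introduction}

Geometric intersection graphs can contain large cliques, so their separators are
best measured in cliques. Following De Berg et al.~\cite{framework}, a
\emph{clique separator} of an $n$-vertex graph $G$ is a family $S$ of disjoint
cliques. Its \emph{size} is $|S|$, its \emph{weight} is
$\gamma(S)=\sum_{C\in S}\log(|C|+1)$, and it is \emph{$\beta$-balanced} if every
component of $G-\bigcup S$ has at most $\beta n$ vertices. (Here $\log$ has base
$2$.) Ball graphs in $\Reals^d$ have balanced clique separators of weight
$O(n^{1-1/d})$~\cite{framework}. Through the Poincar\'e model, so do ball graphs
in the hyperbolic space $\Hyp^d$ of curvature $-1$.

Kisfaludi-Bak~\cite{KB} showed that negative curvature saves a dimension when
the balls have one constant radius, even if adjacency is noisy. He obtained
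separators of weight $O(n^{1-1/(d-1)})$ for $d\ge3$, separators of size
$O(\log n)$ and weight $O(\log^2n)$ for $d=2$, and tree decompositions with the
same bounds. These sizes agree with the separation profile of $\Hyp^d$, found by
Benjamini, Schramm and Tim\'ar~\cite{BST}. He asked what happens when the radius
depends on $n$, as it does in hyperbolic random graphs.

Subsequent work has dealt with equal disks in the plane. Bl\"asius, von der
Heydt, Kisfaludi-Bak, Wilhelm and van Wordragen~\cite{BHKWW} found separators of
size $O((1+1/\rho)\log n)$ for disks of radius $\rho$, and asked whether a
growing radius allows fewer cliques. Dallard et al.~\cite{DMMY} deduced that the
tree-independence number is $O((1+1/\rho)\log^2n)$. For $\rho=\Theta(\log n)$,
Bl\"asius, Dohse, Haun and Merker~\cite{BDHM} showed that
$\Omega(\log n/\log\log n)$ cliques can be necessary, and that constant clique
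number allows treewidth $\Omega(\log\log n)$. For radii of very different sizes,
and for non-constant radii in dimension $d\ge3$, we know of no earlier bound
better than the Euclidean one.

We give matching upper and lower bounds for every dimension and radius. The
upper bounds hold for the following class. Let $0<\rho\le1$ and $\nu\ge1$. A
graph $G=(V,E)$ is a \emph{noisy convex graph}, written
$G\in\NCG_d(\rho,\nu)$, if each vertex $v$ has a non-empty compact convex
\emph{core} $K_v\subset\Hyp^d$ and a \emph{margin} $r_v\in[\rho,1]$ such that
\begin{itemize}
\item $K_v$ is a single point whenever $r_v<1/\nu$,
\item $\dist(K_u,K_v)<r_u+r_v$ implies $uv\in E$, and
\item $\dist(K_u,K_v)>\nu(r_u+r_v)$ implies $uv\notin E$.
\end{itemize}
The class is closed under taking induced subgraphs. Three cases are of
particular interest.
\begin{enumerate}
\item Intersection graphs of closed balls of arbitrary radii at least $\rho$
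belong to $\NCG_d(\rho,1)$. A ball of radius $R\le1$ has a point core and margin
$R$. A larger ball has a core of radius $R-1$ and margin $1$.
\item The noisy uniform ball graphs of~\cite{KB} are obtained from point cores
and equal margins. A constant radius above $1$ is absorbed into $\nu$.
\item Intersection graphs of $\delta$-neighborhoods of arbitrary compact convex
sets belong to $\NCG_d(\delta,1/\delta)$ for $\delta\le1$. Their Euclidean
counterparts have no sublinear clique separators, as thickened segments in
$\Reals^2$ realize $K_{n/2,n/2}$.
\end{enumerate}
Throughout, $d$ and $\nu$ are fixed, and hidden constants never depend on $\rho$
or $n$.

\paragraph*{Our contribution.}
The bounds are expressed by the functions
\begin{gather*}
s_2(n,\rho)=\frac{\log(2+n\rho^2)}{\rho},\qquad
w_2(n,\rho)=\frac{\log^2(2+n\rho^2)}{\rho},\\
s_d(n,\rho)=w_d(n,\rho)=\Big(\frac{n^{d-2}}{\rho}\Big)^{1/(d-1)}
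\qquad(d\ge3).
\end{gather*}
For constant $\rho$ these are the bounds of~\cite{KB}, and at $\rho=n^{-1/d}$
they all become $\Theta(n^{1-1/d})$. We begin with a separator theorem.

\begin{theorem}\label{thm:sep}
Let $d\ge2$. Every $n$-vertex graph in $\NCG_d(\rho,\nu)$ has a
$\frac d{d+1}$-balanced clique separator of size $O(s_d(n,\rho))$ and weight
$O(w_d(n,\rho))$.
\end{theorem}

For a partition $\cP$ of $V$ into cliques, let $G_\cP$ be the graph obtained by
contracting each class. A bag in a tree decomposition of $G_\cP$ is a family of
cliques, so it has a size and a weight. The \emph{$\cP$-flattened treewidth} of
$G$ is the least possible maximum weight of a bag~\cite{framework}. In the
plane, recursive use of Theorem~\ref{thm:sep} loses a logarithmic factor. Our
second result avoids this loss.

\begin{theorem}\label{thm:tw}
Let $d\ge2$. Every $n$-vertex graph $G\in\NCG_d(\rho,\nu)$ has a clique partition
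$\cP$ and a tree decomposition of $G_\cP$ whose bags have size $O(s_d(n,\rho))$
and weight $O(w_d(n,\rho))$.
\end{theorem}

Thus disks of any radii $\Omega(1)$ have tree-independence number $O(\log n)$,
flattened treewidth $O(\log^2n)$, and treewidth $O(\omega\log n)$, where $\omega$
is the clique number. One might expect more for large disks, since the Delaunay
complex of \emph{disjoint} disks of radius $\Omega(\log n)$ has constant
treewidth~\cite{BHKWW}. A bounded amount of overlap already rules this out.

\begin{theorem}\label{thm:large}
For every $\rho\ge1$ and every integer $k\ge20$ there is an intersection graph of
at most $2^{11k}$ disks of radius $\rho$ in $\Hyp^2$ that has clique number at
most $157$ and treewidth at least $k-1$.
\end{theorem}

This closes both gaps from~\cite{BDHM} mentioned above, and it answers the
question of~\cite{BHKWW} in the negative. Together with two simpler
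constructions it settles all radii; see Table~\ref{tab}.

\begin{theorem}\label{thm:tight}
Fix $d\ge2$ and $0<\beta<1$, and let $n$ be sufficiently large. For an arbitrary
$\rho>0$, let $\hrho=\min\{1,\max\{\rho,n^{-1/d}\}\}$.
\begin{enumerate}
\item[(i)] Every intersection graph of at most $n$ balls of radii at least $\rho$
in $\Hyp^d$ has a clique partition and a tree decomposition whose bags have size
$O(s_d(n,\hrho))$ and weight $O(w_d(n,\hrho))$.
\item[(ii)] There is an intersection graph of at most $n$ balls of radius exactly
$\rho$ in $\Hyp^d$ in which every $\beta$-balanced clique separator has size
$\Omega(s_d(n,\hrho))$ and weight $\Omega(w_d(n,\hrho))$.
\end{enumerate}
\end{theorem}

Every tree decomposition of $G_\cP$ has a bag that is a $\frac12$-balanced clique
separator of $G$. Hence both parts apply to separators as well as to
decompositions.

\begin{table}[t]
\centering
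\begin{tabular}{ll|ll}
 & minimum radius & earlier upper bound & this paper\\\hline
$d=2$ & $n^{-1/2}\le\rho\le1$ & $O(\rho^{-1}\log n)$, equal radii~\cite{BHKWW}
 & $\Theta(\rho^{-1}\log(2+n\rho^2))$\\
$d=2$ & $\rho\ge1$ & $O(\log n)$, equal radii~\cite{BHKWW} & $\Theta(\log n)$\\
$d\ge3$ & $n^{-1/d}\le\rho\le1$ & $O(n^{1-1/d})$~\cite{framework}
 & $\Theta((n^{d-2}/\rho)^{1/(d-1)})$\\
$d\ge3$ & $\rho\ge1$ & $O(n^{1-1/d})$~\cite{framework}
 & $\Theta(n^{1-1/(d-1)})$\\\hline
\end{tabular}
\caption{The number of cliques in a balanced separator of a ball graph in
$\Hyp^d$. The case where all radii are $\Theta(1)$ is due
to~\cite{KB}.}\label{tab}
\end{table}

\section{Cliques and a separator in $\Hyp^d$}\label{sec:sep}

We cut along a random hyperplane through a centerpoint, as in~\cite{KB}; the
method goes back to~\cite{MTTV,Fu}. Two additions are needed. Small objects are
grouped at several scales. A large object is represented by its point nearest to
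the centerpoint, which is possible because a distant convex set looks small,
whatever its size.

\subsection{Anchored partitions and their properties}

Fix a representation of $G\in\NCG_d(\rho,\nu)$, and write $\Nei(X,t)$ for the
closed $t$-neighborhood of $X$. The \emph{object} of $v$ is the compact convex
set $O_v=\Nei(K_v,\nu r_v)$. Adjacent vertices have intersecting objects. A
hyperplane $H$ \emph{hits} a clique $C$ if it meets $\bigcup_{v\in C}O_v$. This
union is connected, so a clique that is not hit lies on one side of $H$. No edge
joins cliques on opposite sides.

Choose an \emph{anchor} $x_v\in K_v$ for every vertex. The \emph{scale} of $v$ is
the power of two $t$ with $t\le r_v<2t$, so $\rho/2<t\le1$. For each scale $t$,
take a maximal set of anchors of that scale with pairwise distances at least
$t$, and call them \emph{centers}. Assign each vertex $v$ of scale $t$ to a
center $z$ of that scale with $\dist(x_v,z)<t$. Vertices $u,v$ with the same
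scale and center satisfy $\dist(K_u,K_v)<2t\le r_u+r_v$. We thus obtain a clique
partition, which we call an \emph{anchored partition}. It \emph{faces} a point
$p$ if every $x_v$ is the point of $K_v$ nearest to $p$.

Fix $p$ and an anchored partition facing $p$. Let $H$ be a hyperplane through
$p$ with a uniformly random normal. For a class $C$ with scale $t$ and center
$z$, set
\[q(C)=\min\Big\{1,\frac{t}{\sinh\dist(p,z)}\Big\}.\]

\begin{lemma}\label{lem:prob}
The probability that $H$ hits $C$ is $O(q(C))$.
\end{lemma}

\begin{proof}
Let $D=\dist(p,z)$ and $c=1+2\nu$, and note that $\sinh(ct)=O(t)$. If $D\le ct$,
then $q(C)=\Omega(1)$, so assume $D>ct$. The ball $B$ of radius $ct$ around $z$
is seen from $p$ within an angle $\arcsin(\sinh(ct)/\sinh D)=O(t/\sinh D)$ of
$z$. It contains $O_v$ for every $v\in C$ with a point core.

Suppose that the core of $v\in C$ is not a point. Then $t>1/(2\nu)$. Since
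$\dist(p,x_v)>2\nu t>\nu r_v$, the point $y$ of $O_v$ nearest to $p$ lies on the
segment $px_v$ at distance $\nu r_v$ from $x_v$. Hence $y\in B$. By convexity,
the hyperplane through $y$ perpendicular to $py$ separates $p$ from $O_v$.
Therefore $O_v$ is seen from $p$ within the angle of parallelism
\[\arcsin\frac1{\cosh\dist(p,y)}=O(e^{-D})=O\Big(\frac t{\sinh D}\Big)\]
of $y$. So all objects of $C$ are seen within an angle $\theta=O(t/\sinh D)$ of
$z$. If $H$ hits $C$, then its normal is within $\theta$ of being perpendicular
to $pz$, which has probability $O(\theta)$.
\end{proof}

\begin{lemma}\label{lem:count}
For $0<q\le1$, the number of classes with $q(C)\ge q$ is $O(q^{1-d}/\rho)$. If
$d=2$, it is also $O(q^{-3/2}\rho^{-1/2})$.
\end{lemma}

\begin{proof}
The centers of such classes of scale $t$ satisfy $\sinh\dist(p,z)\le t/q$. The
open balls of radius $t/2$ around them are disjoint, have volume $\Omega(t^d)$,
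and lie in a ball around $p$ whose radius $R$ satisfies $\sinh R=O(t/q)$. The
volume of that ball is proportional to
$\int_0^R\sinh^{d-1}x\,dx\le\min\{\sinh^dR,\sinh^{d-1}R\}$. So scale $t$
contributes $O(\min\{q^{-d},q^{1-d}/t\})$ classes. Summing the second term over
the powers of two $t>\rho/2$ gives the first claim. For $d=2$, sum the geometric
mean $q^{-3/2}t^{-1/2}$ of the two terms instead.
\end{proof}

\subsection{The separator theorem}

\begin{lemma}\label{lem:weight}
The set $S$ of classes hit by $H$ satisfies $\E|S|=O(s_d(n,\rho))$ and
$\E\gamma(S)=O(w_d(n,\rho))$.
\end{lemma}

\begin{proof}
For $q=1,\frac12,\frac14,\dots$ consider the classes with $q/2<q(C)\le q$. Suppose
there are at most $M$ of them. By concavity, and since $M\log(1+n/M)$ increases
with $M$, their total weight is at most $M\log(1+n/M)$. By
Lemma~\ref{lem:prob} they contribute
\[O(q\min\{n,M\})\ \text{ to }\E|S|\qquad\text{and}\qquad
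O(qM\log(1+n/M))\ \text{ to }\E\gamma(S).\]
We take $M$ from Lemma~\ref{lem:count}. In each case below, $x$ runs through a
geometric sequence of ratio~$2$.

Let $d\ge3$. Put $q_0=(\rho n)^{-1/(d-1)}$ and $x=q/q_0$, so that
$M=\Theta(nx^{1-d})$. The contribution to the weight is
$O(nq_0\cdot x^{2-d}\log(1+x^{d-1}))$. The factor depending on $x$ is $O(x)$ for
$x\le1$ and $O(x^{-1/2})$ for $x\ge1$. Thus
$\E|S|\le\E\gamma(S)=O(nq_0)=O(w_d(n,\rho))$.

Let $d=2$. Put $m=n\rho^2$ and $x=q/\rho$. For $x\le1$ we use
$M=\Theta(\rho^{-2}x^{-1})$. The two contributions are
$O(\rho^{-1}\min\{1,mx\})$ and $O(\rho^{-1}\log(1+mx))$, and they sum to
$O(\rho^{-1}\log(2+m))$ and $O(\rho^{-1}\log^2(2+m))$. For $x>1$ we use
$M=\Theta(\rho^{-2}x^{-3/2})$. The contributions are $O(\rho^{-1}x^{-1/2})$ and
$O(\rho^{-1}x^{-1/2}\log(1+mx^{3/2}))$, and they sum to $O(\rho^{-1})$ and
$O(\rho^{-1}\log(2+m))$.
\end{proof}

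Every finite set of points with non-negative masses in $\Hyp^d$ has a
\emph{centerpoint}: a point $p$ such that each open half-space with $p$ on its
boundary carries at most $\frac d{d+1}$ of the mass. As observed in~\cite{KB},
this is the Euclidean centerpoint theorem read in the Beltrami--Klein model.

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
Pick one point from each core, let $p$ be a centerpoint of these points, and take
an anchored partition facing $p$. For any hyperplane through $p$, the classes
that it hits form a $\frac d{d+1}$-balanced clique separator. By Markov's
inequality, with probability at least $1/2$ both the size and the weight are at
most four times their expectation. Now apply Lemma~\ref{lem:weight}.
\end{proof}

\section{Treewidth bounds}\label{sec:tw}

Recall that a tree decomposition assigns a bag of vertices to each node of a
tree, so that every edge lies in a bag and the bags containing any given vertex
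form a non-empty subtree.

\begin{proof}[Proof of Theorem~\ref{thm:tw} for $d\ge3$]
Take the separator $S$ of Theorem~\ref{thm:sep}, and recursively partition and
decompose each component of $G-\bigcup S$. Let $\cP$ consist of $S$ and the
classes of the components. Add $S$ to all bags, and join the trees to a new node
with bag $S$. Each bag has size and weight
$O\big(\sum_{i\ge0}w_d((\frac d{d+1})^in,\rho)\big)=O(w_d(n,\rho))$.
\end{proof}

In the plane we construct one partition that admits a cheap line through
\emph{every} point. For point cores any anchored partition does this, since it
faces all points. Larger cores have no canonical anchor. We approximate them by
subtrees of a tree, in the spirit of the Helly theorem for quasiconvex
sets~\cite{CDV}, and partition the subtrees.

\subsection{Piercing subtrees}

The \emph{top} of a subtree of a rooted forest is its node closest to the root.
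Given a family of subtrees, call a node \emph{active} if it is a top or an
ancestor of a top. The next proof combines heavy paths with weighted medians, a
device of Sleator and Tarjan~\cite{ST}.

\begin{lemma}\label{lem:pivot}
Given $n\ge1$ subtrees of a rooted forest, one can choose a node in each of them,
its \emph{pivot}, with the following property. For every downward path $\sigma$
with $m$ active nodes, the subtrees that meet $\sigma$ have at most
$m+3+3\log n$ distinct pivots.
\end{lemma}

\begin{proof}
A subtree that contains an inactive node also contains the lowest active ancestor
of that node, and this ancestor is the same for all inactive nodes of $\sigma$.
So we may delete all inactive nodes, replacing $\sigma$ by its active part or, if
that is empty, by this ancestor. Now $\sigma$ has at most $m+1$ nodes.

Let $\sz(a)$ be the number of subtrees whose top is $a$ or a descendant of $a$.
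Join every non-leaf $a$ to a child $a'$ maximizing $\sz(a')$. This splits the
forest into \emph{heavy paths}. The \emph{load} of $a$ is
$\ell(a)=\sz(a)-\sz(a')$, or $\ell(a)=\sz(a)$ for a leaf. Every top has positive
load. The total load $\ell(Q)$ of a heavy path $Q$ equals the value of $\sz$ at
its first node.

Process each heavy path $Q$ recursively. In a subpath of positive load, select a
node of positive load such that the parts above and below it each carry at most
half of the load. Call the subpath the \emph{range} of the selected node, and
recurse on the two parts. Then each $a\in Q$ lies in at most
\begin{equation}\label{eq:ranges}
1+\log\frac{\ell(Q)}{\max\{1,\ell(a)\}}
\end{equation}
ranges. If the top of a subtree $\tau$ lies on $Q$, let the pivot of $\tau$ be the
first node selected from the path $\tau\cap Q$. This path is contained in the
range of the pivot.

Let $\sigma$ run from $a$ down to $b$. Let $Q_1,\dots,Q_r$ be the heavy paths
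visited on the way from the root to $b$, and let $b_i$ be the last node visited
on $Q_i$. We have $\ell(Q_{i+1})\le\ell(Q_i)/2$ and
$\ell(Q_{i+1})\le\ell(b_i)$. So $r\le1+\log n$, and the
bounds~\eqref{eq:ranges} for $b_1,\dots,b_r$ telescope to at most $r+\log n$.
Hence at most $2+3\log n$ ranges contain one of $a,b_1,\dots,b_r$.

Suppose that $\tau$ meets $\sigma$ but its pivot is not on $\sigma$. The top of
$\tau$ lies on some $Q_i$, at or above $b_i$. If $\tau$ meets $\sigma$ outside
$Q_i$, or if its pivot is below $b_i$, then $b_i\in\tau\cap Q_i$. Otherwise $\tau$
meets $\sigma\cap Q_i$ and its pivot lies on $Q_i$ above $\sigma$, so
$a\in\tau\cap Q_i$. In both cases the range of the pivot is among those just
counted.
\end{proof}

\subsection{Treewidth in $\Hyp^2$}

\begin{lemma}\label{lem:universal}
Every $n$-vertex graph in $\NCG_2(\rho,\nu)$ has a clique partition $\cP$ such
that through every point of $\Hyp^2$ there is a line for which the family of hit
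classes has size $O(s_2(n,\rho))$ and weight $O(w_2(n,\rho))$.
\end{lemma}

\begin{proof}
We use an anchored partition for the vertices with point cores. Call the other
vertices \emph{wide}; their margins are at least $1/\nu$. We work in the upper
half-plane model. A point of height $y$ on a non-vertical line is within
horizontal distance $y$ of the nearer ideal endpoint, because
$R-\sqrt{R^2-y^2}\le y$. In particular, a geodesic segment that ascends
monotonically to height $y$ has horizontal extent at most $y$.

\emph{From wide vertices to subtrees.}
We use two dyadic systems shifted by a third, as in~\cite{Oki}:
\[\cD_\alpha=\big\{2^j\big([0,1)+i+(-1)^j\alpha\big) : i,j\in\Ints\big\},
\qquad\alpha\in\{0,\tfrac13\}.\]
In each system every interval is the union of two intervals of half its length.
For a wide vertex $v$, let $A_v=\Nei(O_v,1)$, and let $h_v$ be the maximum height
of a point of $A_v$. By convexity, the projection of $A_v$ to the $x$-axis has
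length at most $2h_v$. Choose $j$ with $6h_v<2^j\le12h_v$. At length $2^j$, the
endpoints of one system are at least $2^j/3$ away from those of the other. So the
projection lies in an interval $I_v$ of length $2^j$ from one of the systems.
Assign $v$ to that system, and define within it
\[\tau_v=\{I\subseteq I_v : A_v\text{ meets }I\times(0,|I|]\}.\]
After discarding intervals longer than all the $I_v$, each system is a rooted
forest under inclusion, and $\tau_v$ is a subtree with top $I_v$.

Let $a_I$ be the point at height $|I|$ above the midpoint of $I$. We claim that
\begin{equation}\label{eq:near}
\dist(a_I,K_v)=O(1)\qquad\text{for all }I\in\tau_v.
\end{equation}
It suffices to find a point of $A_v$ at distance $O(1)$ from $a_I$. If $|I|>h_v$,
a highest point of $A_v$ will do, since $|I|\le|I_v|\le12h_v$. Otherwise, start
at a point of $A_v\cap(I\times(0,|I|])$ and follow the geodesic towards a highest
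point of $A_v$ until height $|I|$ is first reached. We stay in $A_v$ and move at
most $|I|$ horizontally, so we end within distance $3/2$ of $a_I$. This
proves~\eqref{eq:near}.

\emph{The partition.}
Apply Lemma~\ref{lem:pivot} in each system. For each interval $I$, split the wide
vertices with pivot $I$ by an anchored partition facing $a_I$. These vertices
have $O(1)$ scales, all of them $\Omega(1)$, and by~\eqref{eq:near} their anchors
lie in a disk of radius $O(1)$. So each pivot gives rise to $O(1)$ cliques. This
completes the definition of $\cP$.

\emph{The line.}
Let $H$ be a random line through a given point $p=(x_0,y_0)$. Its angle $\phi$
with the horizontal at $p$ is uniform in $(-\pi/2,\pi/2)$. We condition on
$|\phi|\le\pi/3$, which has probability $2/3$. The classes with point cores still
obey the bounds of Lemma~\ref{lem:weight}.

The line $H$ is a semicircle of radius $y_0/\cos\phi\le2y_0$ with endpoints
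$e_\pm=x_0+y_0(\sin\phi\pm1)/\cos\phi$. As
$de_\pm/d\phi=y_0/(1\mp\sin\phi)\ge y_0/2$, each endpoint has probability density
$O(1/y_0)$. For each endpoint $e$ and each system, the intervals that contain $e$
and are shorter than $4y_0$ form a downward path. Its $j$-th interval has a fixed
length $O(2^{-j}y_0)$, and at most $n$ intervals of that length are active. So it
is active with probability $O(\min\{1,n2^{-j}\})$. Consequently, the four paths
have $O(\log(n+1))$ active nodes in expectation.

Suppose that $H$ meets the object of a wide vertex $v$ at height $y$. Then
$y\le2y_0$, and $(e,y)\in A_v$ for the nearer endpoint $e$. The interval $I\ni e$
with $y\le|I|<2y$ in the system of $v$ is contained in $I_v$, since $e\in I_v$
and $|I|<2h_v$. Thus $I\in\tau_v$, and $\tau_v$ meets one of the four paths. By
Lemma~\ref{lem:pivot}, $H$ hits $O(\log(n+1))$ wide classes in expectation, each
of weight at most $\log(n+1)$. These classes stay within the required bounds,
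because
\[\log(n+1)\le\big(1+2\log\tfrac1\rho\big)\log(2+n\rho^2)
\qquad\text{and}\qquad\big(1+2\log\tfrac1\rho\big)^2=O(1/\rho).\]
Markov's inequality finishes the proof.
\end{proof}

It remains to run a weighted form of the recursion of Robertson and
Seymour~\cite{RS}.

\begin{proof}[Proof of Theorem~\ref{thm:tw} for $d=2$]
Take $\cP$ from Lemma~\ref{lem:universal}, and represent each class by a point of
one of its cores. For $S\subseteq\cP$ let
$\cost(S)=|S|/s_2(n,\rho)+\gamma(S)/w_2(n,\rho)$. There is a constant $c$ such
that through every point some line hits classes of total cost at most $c$.

We claim that whenever $W\subseteq U\subseteq\cP$ and $\cost(W)\le6c$, the graph
$G_\cP[U]$ has a tree decomposition with bags of cost at most $8c$ whose root bag
contains $W$. The theorem is the case $U=\cP$, $W=\emptyset$.

We use induction on $|U\setminus W|$. If $U=W$, one bag suffices. Otherwise take
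two lines of cost at most $c$. The first passes through a centerpoint of $W$,
with costs as masses. The second passes through a centerpoint of $U\setminus W$,
with unit masses. Let $S$ consist of the classes in $U$ hit by either line. The
lines split $U\setminus S$ into at most four mutually non-adjacent parts $U_i$,
and
\[\cost\big((U_i\cap W)\cup S\big)\le\tfrac23\cdot6c+2c=6c,\qquad
|U_i\setminus W|\le\tfrac23|U\setminus W|.\]
Apply the induction hypothesis to each pair $(U_i\cap W)\cup S\subseteq U_i\cup S$.
Attach the roots of the resulting trees to a new root with bag $W\cup S$, whose
cost is at most $8c$. Every edge lies within some $U_i\cup S$. A class that occurs
both in one of these trees and outside it lies in that tree's root bag and in
$W\cup S$. So this is a tree decomposition.
\end{proof}

\section{Algorithmic applications}

Assume that the representation is given. We use a real RAM with the usual
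operations for compressed quadtrees. We also assume polynomial-time elementary
queries about a single core or a neighborhood of it: nearest points, bounding
boxes, and intersection with a hyperplane or a box. These are available for
balls.

The constructions in Theorems~\ref{thm:sep} and~\ref{thm:tw} then take expected
polynomial time. Centerpoints in fixed dimension are computable in polynomial
time, and each random hyperplane succeeds with constant probability.
Lemma~\ref{lem:pivot} only needs the nodes of positive load. These are tops or
branching nodes of the active forest, so there are at most $2n$ of them.

\begin{corollary}\label{cor:alg}
In $\NCG_d(\rho,\nu)$, \textsc{Weighted Independent Set} and \textsc{Weighted
Vertex Cover} can be solved in expected time $2^{O(w_d(n,\rho))}$. For fixed $q$,
\textsc{$q$-Coloring} can be solved in expected time $2^{O(s_d(n,\rho))}$.
\end{corollary}

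\begin{proof}
Replace the classes in the bags of Theorem~\ref{thm:tw} by their vertices. A bag
$S$ has at most $\prod_{C\in S}(|C|+1)=2^{\gamma(S)}$ independent subsets, and
these are the states of the standard dynamic program~\cite{book}. For coloring,
reject if some class has more than $q$ vertices. Otherwise the decomposition has
width $O(s_d(n,\rho))$, and the standard algorithm applies. Polynomial factors
are absorbed because $\log n=O(s_d(n,\rho))$.
\end{proof}

For $\rho=\Omega(1)$ we solve \textsc{Independent Set} in time $n^{O(\log n)}$ if
$d=2$ and $2^{O(n^{1-1/(d-1)})}$ if $d\ge3$. For noisy convex graphs both bounds
are optimal under the Exponential Time Hypothesis (ETH), by the lower bounds
of~\cite{KB}. For equal disks of growing radius without noise, the
$n^{O(1+(\log n)/\rho)}$ algorithm of~\cite{BHKWW} is faster.

\section{Lower bounds}

In the upper half-space model, two closed balls of radius $\rho$ with centers
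$P,P'$ at heights $y,y'$ intersect if and only if
\begin{equation}\label{eq:adj}
\|P-P'\|^2\le4yy'\sinh^2\rho.
\end{equation}
A \emph{$k$-mesh} in a graph consists of $k$ disjoint connected vertex sets, the
\emph{rows}, and $k$ disjoint connected vertex sets, the \emph{columns}, such that
every row meets every column. A $k$-mesh forces treewidth at least $k-1$. Indeed,
the unions of a row and a column are connected and pairwise intersecting, so by
the Helly property of subtrees some bag meets all of them. Fewer than $k$
vertices would miss both a row and a column.

\subsection{Large disks in the hyperbolic plane}

We prove Theorem~\ref{thm:large}. Let $\rho\ge1$ and $k\ge20$. Here an
\emph{interval} is a set $[i2^{-j},(i+1)2^{-j}]\subseteq[0,k]$ with integers
$i,j\ge0$. We write $m_I$ for the midpoint of $I$, and repeatedly use the following
fact for powers of two $t$:
\begin{equation}\label{eq:mid}
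\text{the midpoints of the intervals of length at least $t$ are distinct
multiples of $t/2$.}
\end{equation}
Identify $I$ with the disk of radius $\rho$ centered at $(m_I\sinh\rho,\,|I|)$.
By~\eqref{eq:adj}, $I$ and $J$ are adjacent exactly when
$(m_I-m_J)^2+(|I|-|J|)^2/\sinh^2\rho\le4|I||J|$. As $\sinh\rho>1$, this has two
consequences.
\begin{enumerate}
\item[(A)] If $I$ and $J$ are adjacent, then $(m_I-m_J)^2\le4|I||J|$.
\item[(B)] If $I$ and $J$ share a point of $[0,k]$ and their lengths differ by a
factor of at most $2$, then they are adjacent.
\end{enumerate}

Each row will be a subdivision of $[0,k]$ into intervals. The difficulty is that
a large disk reaches far down and meets all later rows. We therefore let each new
row dip below the places where many earlier disks overlap. We then show that
these dips increase the total depth by only a constant factor.

\paragraph*{Step 1: the rows.}
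For an interval $J$ define the $2$-Lipschitz function
\[\psi_J(x)=\min\big\{(x-m_J)^2/|J|,\ |x-m_J|\big\}.\]
We define functions $h_i\colon[0,k]\to(0,1]$ and rows $R_i$ for $i=0,\dots,k-1$,
starting with $h_0\equiv1$. Let $R_i$ consist of the inclusion-maximal intervals
$I$ with $|I|\le\min_Ih_i$. Let $g_i(x)$ be the $20$th smallest of the values
$\psi_J(x)$ for $J\in R_0\cup\dots\cup R_i$, counted with multiplicity; note that
$|R_0|=k\ge20$. Set
\[h_{i+1}=\min\{h_i/4,\ g_i/8\}.\]
The function $g_i$ is $2$-Lipschitz, and it is positive because midpoints are
distinct. So every $h_i$ is positive and $\frac14$-Lipschitz, and $R_i$ is a finite
subdivision of $[0,k]$. Maximality and the Lipschitz property give
\begin{equation}\label{eq:whitney}
|I|\le h_i(x)\le3|I|\qquad\text{for all }I\in R_i\text{ and }x\in I.
\end{equation}
Consecutive intervals of $R_i$ thus differ in length by a factor of at most $3$,
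hence at most $2$. By~(B), each row is connected. The rows are disjoint
by~\eqref{eq:whitney}, since $h_{i+1}\le h_i/4$.

\begin{lemma}\label{lem:clique}
The union of the rows has clique number at most $36$.
\end{lemma}

\begin{proof}
Let $I\in R_i$ be a shortest interval of a clique, and let $J$ be any member. If
$J$ belongs to an earlier row, then (A) gives
\[\psi_J(m_I)\le4|I|\le4h_i(m_I)\le g_{i-1}(m_I)/2<g_{i-1}(m_I).\]
There are at most $19$ such $J$. Otherwise
\[|J|\le h_i(m_J)\le3|I|+\tfrac14|m_I-m_J|\le3|I|+\tfrac12|J|.\]
So $|J|\le6|I|$, which means $|J|\le4|I|$. Then $|m_I-m_J|\le4|I|$ by~(A), and
by~\eqref{eq:mid} there are at most $17$ such $J$.
\end{proof}

\paragraph*{Step 2: bounding the depth.}

\begin{lemma}\label{lem:depth}
Every interval in a row has length at least $2^{-10k}$.
\end{lemma}

\begin{proof}
Fix $x\in[0,k]$. Say that an interval $J$ \emph{covers} an integer level $j\ge0$ if
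$|J|\ge2^{-j}$ and $(x-m_J)^2\le2^{-j}|J|$. Here $J$ need not belong to a row. A
level is \emph{crowded} if at least $20$ intervals cover it.

First we show that for every $D$, at most half of the levels $0,\dots,D-1$ are
crowded. Suppose that $J$ has length $2^{-a}$ and covers a level $j<D$. Then
$b=\lfloor(a+j)/2\rfloor$ satisfies $0\le b<D$, $|J|\ge2^{-b}$ and
$|x-m_J|\le2^{-b}$. By~\eqref{eq:mid}, each $b$ allows at most five intervals $J$.
Each pair $(b,J)$ arises from at most two levels $j$. So there are at most $10D$
covering pairs $(J,j)$, and at most $D/2$ crowded levels.

Next we show that level $j$ is crowded whenever $t=2^{-j}$ satisfies
$8h_{i+1}(x)\le t\le h_i(x)/4$. In this case $h_{i+1}(x)<h_i(x)/4$, so
$g_i(x)=8h_{i+1}(x)\le t$. Thus $20$ intervals $J\in R_0\cup\dots\cup R_i$ have
$\psi_J(x)\le t$. Consider one of them, and let $\delta=|x-m_J|$. If $\delta>t$,
then $\psi_J(x)\le t$ forces $\delta^2\le t|J|$, and hence $|J|>t$. If
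$\delta\le t$, then \eqref{eq:whitney} and $h_0\ge\dots\ge h_i$ give
\[3|J|\ge h_i(m_J)\ge4t-t/4,\]
so again $|J|>t$ and $\delta^2\le t|J|$. In both cases $J$ covers $j$.

It follows that at most five levels with $h_{i+1}(x)<2^{-j}\le h_i(x)$ are not
crowded. Let $D$ be the number of levels with $2^{-j}>h_{k-1}(x)$. Then
$D/2\le5(k-1)$, so $h_{k-1}(x)\ge2^{-D}\ge2^{-10(k-1)}$. The lemma follows
from~\eqref{eq:whitney}.
\end{proof}

\paragraph*{Step 3: the columns.}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For $c=0,\dots,k-1$, let column $c$ consist of the intervals of length at least
$2^{-10k}$ that contain $c+\frac13$. The columns are disjoint, they are connected
by~(B), and they meet all rows by Lemma~\ref{lem:depth}. The rows and columns
therefore form a graph with a $k$-mesh and at most $k2^{10k+1}\le2^{11k}$
vertices.

Consider a clique of column intervals. Let $I\ni c+\frac13$ be a shortest member,
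and let $J$ be any member. The point $c+\frac13$ is at least $|J|/6$ away from every
multiple of $|J|/2$. So (A) gives
\[|J|/6\le|c+\tfrac13-m_J|\le|I|/2+2\sqrt{|I||J|}\le\tfrac52\sqrt{|I||J|}.\]
Hence $|J|\le225|I|$ and $|m_I-m_J|\le30|I|$. By~\eqref{eq:mid} the clique has at
most $121$ members. With Lemma~\ref{lem:clique}, the clique number of the whole
graph is at most $157$.
\end{proof}

\begin{remark}
If $\sinh\rho\ge2^{11k}$, then by~\eqref{eq:adj} the disk of radius $\rho$ centered
at $(0,k^22^{10k})$ meets all disks of the construction. So for a suitable
$\rho=\Theta(\log n)$ our graphs are \emph{strongly} hyperbolic uniform disk
graphs, as are those of~\cite{BDHM}.
\end{remark}

\subsection{All radii and all dimensions}

To turn a mesh into a bound on separators, we repeat balls. This replaces a
vertex by a clique of \emph{copies} with the same neighbors.

\begin{lemma}\label{lem:blowup}
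Fix $0<\beta<1$. Let $\Gamma$ be a graph with $N$ vertices, clique number $O(1)$,
and a $k$-mesh. For every integer $\mu\ge1$, repeating vertices of $\Gamma$ gives a
graph on $O(\mu N)$ vertices in which every $\beta$-balanced clique separator has
size $\Omega(k)$ and weight $\Omega(k\log(1+\mu))$.
\end{lemma}

\begin{proof}
Choose $\eps>0$ with $(1-\eps)^4>\beta$. Pick a \emph{crossing} vertex in the
intersection of each row and each column. Take $\mu$ copies of every vertex, and
$\lceil\mu N/(\eps k^2)\rceil$ further copies of each of the $k^2\le N$ crossings.
The resulting graph has $O(\mu N)$ vertices. At least a $1-\eps$ fraction of them
are copies of crossings.

Let $S$ be a $\beta$-balanced clique separator. Call a vertex of $\Gamma$
\emph{damaged} if $\bigcup S$ contains at least an $\eps$ fraction of its copies.
Suppose that fewer than $\eps k$ vertices are damaged. Then at least $(1-\eps)k$
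rows and as many columns contain no damaged vertex. The surviving copies of their
vertices lie in one component. Counting only crossings, this component has at
least a $(1-\eps)^4$ fraction of all vertices, a contradiction.

So at least $\eps k$ vertices are damaged. For each of them, the cliques of $S$
that contain its copies have total weight at least $\log(1+\eps\mu)$. Each clique
contains copies of only $O(1)$ vertices, and both bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
(i) If $\rho\ge n^{-1/d}$, the graph is in $\NCG_d(\hrho,1)$ and
Theorem~\ref{thm:tw} applies. Otherwise both claimed bounds are $O(n^{1-1/d})$.
The graph is a Euclidean ball graph, and every Euclidean ball graph on $n'$
vertices has a $\frac{6^d}{6^d+1}$-balanced clique separator of weight
$O((n')^{1-1/d})$~\cite{framework}. The recursion at the start of
Section~\ref{sec:tw} gives the decomposition.

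(ii) \emph{The case $d=2$, $\rho\ge1$.} The graph of Theorem~\ref{thm:large} with
$k=\lfloor(\log n)/22\rfloor$ has a $k$-mesh and at most $\sqrt n$ vertices. Apply
Lemma~\ref{lem:blowup} with $\mu=\lceil n^{1/4}\rceil$.

\emph{The case $d=2$, $\rho<1$.} Let $m=n\hrho^2\ge1$ and
$k=\lfloor c\hrho^{-1}\ln(2+m)\rfloor$ for a small constant $0<c\le1/4$. Since
$s_2(n,\hrho)=\Omega(\log n)$, we have $k=\Theta(s_2(n,\hrho))$. For $0\le j<k$ let
$y_j=e^{-\rho j}$. Row $j$ consists of the disks centered at the points
$(i\rho y_j,y_j)$, $i\in\Ints$, whose first coordinate is in $[0,k\rho)$. For
$0\le a<k$, column $a$ consists of the disks whose centers have first coordinate
in $[a\rho,(a+1)\rho)$.

Consecutive centers in a row are within distance $\rho$, and each row meets each
column in a non-empty consecutive set. Every center of row $j+1$ has a center of
row $j$ in the same column at horizontal offset at most $\rho y_j$, hence at
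distance at most $2\rho$. So we have a $k$-mesh. Adjacent disks are at most two
rows apart, and by~\eqref{eq:adj} a disk has $O(1)$ neighbors in each such row. So
the clique number is $O(1)$. The number of disks is $N\le2k^2e^{\rho k}$. For
$\mu=\lceil\sqrt m\rceil$ this gives
\[\mu N\le4c^2n\cdot\frac{(2+m)^{1/4}\ln^2(2+m)}{\sqrt m}=O(c^2n).\]
If $c$ is small enough, Lemma~\ref{lem:blowup} yields a graph on at most $n$
vertices. Its balanced clique separators have size $\Omega(k)$ and weight
$\Omega(k\log(2+m))$, as required.

\emph{The case $d\ge3$.} Let $k=\lfloor1/\hrho\rfloor$,
$M=\lfloor(n/k)^{1/(d-1)}\rfloor\ge k$, and $\lambda=\sinh\rho$. For each point $a$
of the grid $[M]^{d-1}\times[k]$, place a ball with center
\[\big(\lambda a_1,\dots,\lambda a_{d-1},\,1+\lambda(a_d-1)\big).\]
There are $N=kM^{d-1}\le n$ balls, and all centers have height between $1$ and $3$.
By~\eqref{eq:adj}, grid neighbors are adjacent, and adjacent points satisfy
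$\|a-a'\|\le6$. So the clique number is $O(1)$.

Connect each ordered pair of grid points by the grid path that corrects the
coordinates one after another. Each vertex lies on at most $dNM$ of these paths.
A $\beta$-balanced separator meets at least $(1-\beta)N^2$ of them. It therefore
contains
\[\Omega(N/M)=\Omega\big((kn^{d-2})^{1/(d-1)}\big)=\Omega(s_d(n,\hrho))\]
vertices. As cliques have bounded size, the same bound holds for its size and its
weight.
\end{proof}

\section{Conclusion}

For ball graphs in $\Hyp^d$, the worst-case size and weight of clique separators,
and the worst-case flattened treewidth, are now known up to constant factors in
terms of $n$ and the smallest radius. The remaining questions are mostly
algorithmic.
\begin{itemize}
\item \textbf{Small radii.} Our lower bounds are structural. Is the running time
$2^{O(w_d(n,\rho))}$ for \textsc{Independent Set} optimal under ETH throughout the
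range $n^{-1/d}\le\rho\le1$?
\item \textbf{Other problems.} The algorithms of~\cite{KB} for \textsc{Dominating
Set} and \textsc{Hamiltonian Cycle} use that $G_\cP$ has bounded degree, which
fails for large radii. Do these problems remain (quasi-)polynomial for large disks
in $\Hyp^2$?
\end{itemize}

\end{document}
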